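# Quantum reflection of ultracold atoms from nanotube grids, wire crystals, and charged gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an open grid of absorbing nanowires is a better quantum mirror than a thin film. For ⁷Li atoms and boron nitride nanotubes spaced by 60 nm, the predicted reflection probability is 99.4% at 1 mm s⁻¹ and stays above 90% up to about 17 mm s⁻¹. The loss is several times smaller than for a 5 nm silica film, and half that of a boron nitride monolayer or less. We then find the best performance of dilute arrays of neutral wires, with one layer or many. The least possible loss is $3.15\,k\beta$, where $k$ is the atomic wave number and $\beta$ is the van der Waals length of one wire. Finally, we show that static charge removes this limit. We prove that one plane of line charges can reflect atoms with probability exactly one, although its potential is everywhere attractive. With absorbing wires, the loss at the design velocity scales as $(k\beta)^{2\nu}$, where $\nu$ can be arbitrarily close to one.

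## I. Introduction

An atom mirror that needs neither light nor current, and acts on every ground-state sublevel, would simplify many experiments in atom optics. Quantum reflection from the Casimir-Polder (CP) potential provides such a mirror, but atoms that reach the solid are lost. For an atom of mass $m$ and small normal velocity $v_x=\hbar k/m$, the reflection probability is [1]

$$R\simeq e^{-4kb}. \tag{1}$$

Here $b=-\mathrm{Im}\,a$, where the zero-energy wave function approaches $x-a$ far from the mirror. A better mirror requires a smaller $b$.

Most earlier work reduces $b$ by weakening a laterally uniform potential. Judd *et al.* predicted $R>0.9$ for ⁷Li at about 1 mm s⁻¹ on a 5 nm silica film [2]. Later calculations treated thinner slabs [3] and tunable two-dimensional materials [4]. Ridges [5], pillars [6] and a single micropore [7] have also been studied. Dufour *et al.* predicted particularly small $b$ for aerogels by treating them as homogeneous media, and left the effect of inhomogeneity open [8]. Absorption by an isolated wire has been analysed in Refs. [9,10].

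Here, we treat wire mirrors without averaging their potential. A grid screens a slow matter wave much as a Faraday cage screens an electric field [11]. We calculate its loss and find that it lies below those of films, monolayers and the effective-medium aerogel. We also show that removing more material eventually makes the mirror worse. Momentum conservation sets a lower limit on the loss, and a suitably spaced stack of grids reaches it.

Finally, we consider charged wires. Random surface charges increase the loss [12], and periodic charges have been proposed as a diffraction grating [13]. We find a charge pattern that instead reduces the loss, relative to any fixed film, by a factor that grows without bound as the design velocity falls.

Section II treats one grid, Section III general wire crystals, and Section IV charged gratings. Section V gives our conclusions. The result of Section IV A is exact. The other wire results are asymptotic expansions with stated orders of error. All numbers are evaluations of the formulae given.

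## II. Quantum Reflection from Nanotube Grids

### A. Atom-wire potential and absorption

The wires are rigid and parallel to the $z$-axis, and the atoms arrive at normal incidence from $x=+\infty$. With $U=-2mV/\hbar^2>0$, the wave function obeys

$$(\nabla^2+k^2+U)\psi=0 \tag{2}$$

in the $x$-$y$ plane. As usual, absorption at the solid is complete, so that only ingoing waves are present there [1,9].

We use the single-line model of ⁷Li from Ref. [2], with $\alpha_0=2.7\times10^{-39}$ F m² and $\omega_0=2.8\times10^{15}$ rad s⁻¹. We describe each wide-gap insulator by its static electronic response. An element of material with principal polarizability volumes $\alpha_i$, at distance $r$ in direction $\mathbf e$, then contributes the London term

$$\frac{L}{2\pi r^6}\sum_i\alpha_i(1+3e_i^2),\qquad L=\frac{m\alpha_0\omega_0}{4\epsilon_0\hbar}=23.6\ \mu\text{m}, \tag{3}$$

to $U$. Integrating along a thin wire gives, at distance $\rho$ from its axis,

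$$u(\rho)=\frac{\beta^3}{\rho^5},\qquad \beta^3=\frac{9L}{32}(\alpha_\parallel+3\alpha_\perp), \tag{4}$$

where $\alpha_\parallel$ and $\alpha_\perp$ are polarizabilities per unit length.

For a boron nitride (BN) tube of diameter 0.83 nm, the *ab initio* fits of Ref. [14] give $\alpha_\parallel=0.256$ nm² and $\alpha_\perp=0.084$ nm². Hence $\beta=15$ nm. This is much larger than the tube radius and much smaller than $c/\omega_0=107$ nm, which justifies Eq. (4). Mutual screening of wires a distance $D$ apart is of order $\alpha_\parallel/D^2$, so we add their potentials.

At zero energy, the ingoing solution with angular momentum $n$ is the Hankel function $H^{(1)}_{2n/3}[\tfrac23(\beta/\rho)^{3/2}]$ (compare Ref. [9]). We denote it by $f_n$. Its small-argument series shows that, after normalization, its free-wave part at $\rho\gg\beta$ is

$$f_0\simeq\ln(\rho/\rho_0)+i\eta,\qquad f_n\simeq\rho^n-S_n\rho^{-n}. \tag{5}$$

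Each term also carries tail corrections in powers of $(\beta/\rho)^3$. The constants are

$$\eta=\frac\pi3,\qquad \rho_0=\Big(\frac{e^{\gamma_E}}{3}\Big)^{2/3}\beta,\qquad S_n=\frac{\Gamma(1-2n/3)}{\Gamma(1+2n/3)}\,\frac{e^{-2\pi in/3}}{3^{4n/3}}\,\beta^{2n}, \tag{6}$$

where $\gamma_E$ is Euler's constant. Writing $A_n=-\mathrm{Im}\,S_n$, we have $A_1=0.594\beta^2$, $A_2=0.158\beta^4$ and $\mathrm{Re}\,S_1=-0.343\beta^2$.

Near a wire, a general wave has the form

$$\psi=sf_0+(p_x\cos\theta+p_y\sin\theta)f_1+qf_2\cos2\theta+\dots$$

Integrating the current $\mathrm{Im}(\bar\psi\nabla\psi)$ around the wire gives the absorbed flux

$$2\pi\left(\eta|s|^2+A_1|\mathbf p|^2+2A_2|q|^2+\dots\right), \tag{7}$$

in which every omitted term is non-negative.

### B. Reflection probability of the grid

We place wires at $(0,jD)$ for all integers $j$ and expand in $\beta/D$. Between the wires, $\psi$ is harmonic to leading order. We therefore use the potential of an electrostatic grid [11],

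$$h=\ln\left|2\sinh\frac{\pi(x+iy)}{D}\right|=\ln\frac{2\pi\rho}{D}+\frac{\pi^2\rho^2}{6D^2}\cos2\theta+\dots,$$

which approaches $\pi|x|/D$ at large $|x|$. The solution with slope one in front of the grid and slope zero behind it is

$$\psi=\frac x2+s\,(h+\Lambda)-p_xS_1\,\partial_xh,\qquad s=\frac{D}{2\pi}. \tag{8}$$

Matching to Eq. (5) gives

$$\Lambda=\ln\frac{D}{2\pi\rho_0}+i\eta,\qquad p_x=\frac{1/2}{1+\pi^2S_1/3D^2},\qquad q=\frac{\pi}{12D}. \tag{9}$$

The even and odd parts of $2\psi$ approach $|x|-a_e$ and $x-a_o\,\mathrm{sgn}\,x$, where

$$a_e=-\frac{D\Lambda}{\pi},\qquad a_o=\frac{2\pi p_xS_1}{D},\qquad a=\frac{a_e+a_o}{2}. \tag{10}$$

The potential between the wires changes $s$, $p_x$ and $q$ by relative amounts of order $(\beta/D)^3$. Only the change in $s$ matters at the order that we retain. To find it, we integrate Eq. (2) over one period and subtract the corresponding identity for $sf_0$ in the whole plane. Periodicity gives

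$$D=2\pi s-\int u\,\big(\langle\psi\rangle-sf_0\big)\,d^2\rho,$$

where $\langle\psi\rangle$ is the mean over a circle about the origin. By Jensen's formula, the bracket equals $s\sum_{j\ne0}\max[0,\ln(\rho/|j|D)]$ to leading order. The $j$th term contributes $2\pi s\beta^3/(9|j|^3D^3)$ to the integral, so

$$s\simeq\frac{D}{2\pi}\left[1+\frac{2\zeta(3)}{9}\frac{\beta^3}{D^3}\right]. \tag{11}$$

The wave $x-a$ carries flux $bD$ into each period. Equating this to Eq. (7) gives

$$b\simeq\frac D6\left[1+\frac{4\zeta(3)\beta^3}{9D^3}\right]+\frac{\pi A_1}{2D}\left[1-\frac{2\pi^2\,\mathrm{Re}\,S_1}{3D^2}\right]+\frac{\pi^3A_2}{36D^3},$$

or

$$b=\frac D6+0.933\frac{\beta^2}{D}+0.089\frac{\beta^3}{D^2}+2.24\frac{\beta^4}{D^3}+O\!\left(\frac{\beta^5}{D^4}\right), \tag{12}$$

up to logarithms in the remainder. Transmission through the grid is of order $k^2|a_e-a_o|^2$, so Eq. (1) applies for $kD\ll1$.

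For $D=4\beta$, the four terms are $0.667\beta$, $0.233\beta$, $0.006\beta$ and $0.035\beta$, giving $b\simeq0.94\beta$. For the BN tubes, this means $D=60$ nm and $b\simeq14$ nm. Thus $R\simeq0.994$ at 1 mm s⁻¹, although the grid is more than 98% open. The probability falls to 0.9 near 17 mm s⁻¹, where $kD$ is still only 0.11.

### C. Comparison with films and porous media

Integrating Eq. (3) over a thin sheet gives $U=\beta_4^2/x^4$. Here $\beta_4^2=\tfrac34L(\chi_\parallel+\chi_\perp)$, and $\chi_{\parallel,\perp}$ are polarizabilities per unit area. Retardation helps the sheet, so we include it through the customary type of interpolation,

$$U=\frac{\beta_4^2F(x)}{x^4},\qquad F=\frac{1}{1+x/x_r},\qquad x_r=\frac{4c}{15\pi\omega_0}\,\frac{14\chi_\parallel+9\chi_\perp}{\chi_\parallel+\chi_\perp}.$$

This choice of $x_r$ reproduces the retarded thin-plate potential [15].

To bound $b$, write the zero-energy solution that tends to one at infinity as $xH(t)$, with $t=1/x$. Then $H''+QH=0$ with $Q=\beta_4^2F(1/t)$, $H(0)=0$ and $H'(0)=1$. Its Wronskian with the absorbing solution gives $b=\beta_4/E(\infty)$, where $E=H'^2+QH^2$.

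Since $Q$ increases, $E'=Q'H^2\ge0$ and $E/Q$ decreases. The successive maxima of $|H|$ therefore decrease, and concavity before the first maximum gives $|H|\le t$. Using $|H|\le t$ up to $t=1/x_1$, and the decrease of $E/Q$ afterwards, we obtain for any $x_1>0$

$$\frac{\beta_4F(x_1)}{1+\beta_4^2\int_{x_1}^\infty|F'|\,x^{-2}dx}\le b\le\beta_4. \tag{13}$$

A 5 nm silica film with $\epsilon=2.1$ has $(\chi_\parallel,\chi_\perp)=(0.438,0.208)$ nm. A BN monolayer has $(0.097,0.016)$ nm [14]. We take $x_1=x_r/2$ and $x_r/4$, respectively.

A homogeneous aerogel of 98% porosity has $\epsilon-1=0.016$. Summing sheets and interpolating as before gives $U=\beta_3/[x^3(1+x/x_3)]$, with $\beta_3=15$ nm and $x_3=78$ nm. The Bessel-function solution for this potential [1] gives $b=x_3/[\pi|H_1^{(1)}(2\sqrt{\beta_3/x_3})|^2]$. The results for ⁷Li are as follows.

| Mirror | $b$ (nm) | $1-R$ at 1 mm s⁻¹ |
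|---|---|---|
| 5 nm silica film, the design of Ref. [2] | 50–107 | 2.2–4.6% |
| BN monolayer | 29–45 | 1.3–2.0% |
| 98% aerogel, treated as homogeneous [8] | 26 | 1.1% |
| **BN nanotube grid, $D=60$ nm** | **14** | **0.6%** |

Equation (12) also shows that averaging the potential can fail. Smearing the grid into a sheet gives $U=4\beta^3/(3Dx^4)$, and hence $b=(4\beta^3/3D)^{1/2}$. This vanishes with dilution, whereas the true $b$ grows as $D/6$. At $D=20\beta$, the two values are $0.26\beta$ and $3.4\beta$. The discrepancy persists as $k\to0$, so a long wavelength does not by itself justify an effective medium.

## III. Quantum Reflection from Wire Crystals

### A. Upper limit on the reflection probability

We now allow any arrangement of identical parallel wires with period $D$ along $y$, where $kD\le\pi$. Let there be $N$ wires per period, with all separations at least $d$. We place no restriction on the thickness of the structure, but require it to be dilute in the sense that

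$$\delta=N\beta^2/d^2\ll1.$$

With $T$ the transmission probability, flux conservation and Eq. (7) give

$$kD(1-R-T)\ge\mathcal A\equiv2\pi\sum_j\left(\eta|s_j|^2+A_1|\mathbf p_j|^2\right). \tag{14}$$

The wires must also take up the momentum of the reflected atoms. The momentum current

$$\Pi_{xi}=2\,\mathrm{Re}(\partial_x\bar\psi\,\partial_i\psi)-\delta_{xi}\left(|\nabla\psi|^2-k^2|\psi|^2\right)$$

obeys $\partial_i\Pi_{xi}=-U\partial_x|\psi|^2$. We integrate this over one period, excluding a disc of radius $d/3$ around each wire.

Apart from tail corrections and higher multipoles, the wave on each circle consists of a monopole, a dipole and a regular free wave $\psi_r$. At the wire, $\nabla\psi_r=\mathbf p_j$. The circle therefore contributes $4\pi\,\mathrm{Re}(s_j\bar p_{jx}+S_1\mathbf p_j\cdot\nabla\partial_x\bar\psi_r)$, and

$$2k^2D(1+R-T)=4\pi\sum_j\mathrm{Re}(s_j\bar p_{jx})+\mathcal E. \tag{15}$$

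The remainder $\mathcal E$ collects the dipole, higher-multipole and tail terms.

The leading force on a wire requires both an $s$-wave and a $p$-wave, and the wire absorbs both. Since $\eta|s|^2+A_1|p|^2\ge2\sqrt{\eta A_1}\,|s||p|$, Eqs. (14) and (15) imply

$$\mathcal A\ge b_*\left[2k^2D(1+R-T)-\mathcal E\right], \tag{16}$$

where

$$b_*=\sqrt{\eta A_1}=\frac{\pi\,\beta}{\sqrt2\;3^{2/3}\,\Gamma(2/3)}=0.789\,\beta.$$

We must check that $\mathcal E$ stays small even when multiple scattering enhances the wave. Let $M$ be the maximum of $|\nabla\psi|$ outside the discs, and let $\lesssim$ omit numerical constants. For $kD\le\pi$, the periodic Green function has gradient $O(1/d)$ at distances of order $d$ or more. Summing the incident and scattered waves gives

$$M\lesssim k+\sum_j\left(\frac{|s_j|}{d}+\frac{\beta^2M}{d^2}\right).$$

Tail sources and higher multipoles are smaller by further powers of $\beta/d$. For $\delta\ll1$, the Cauchy-Schwarz inequality then yields

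$$\beta M\lesssim k\beta+\sqrt{\delta\mathcal A}.$$

The dipole term of wire $j$ is $\lesssim\beta^2|\mathbf p_j|M/d$. Outside the discs, $|\psi|\lesssim|s_j|\ln(d/\beta)+M\rho$ at distance $\rho$ from that wire. Its tail term is therefore $\lesssim\beta^3M[|s_j|\ln(d/\beta)/d^3+M/d^2]$, which also bounds the higher multipoles. Summing over the wires,

$$\beta|\mathcal E|\lesssim\beta M\sqrt{\delta\mathcal A}+\delta(\beta M)^2\lesssim\delta\mathcal A+k^2\beta^2.$$

We insert this in Eq. (16) and use $1+R-T\ge2R$ to obtain

$$1-R\ \ge\ 4kb_*\left[R-O(\delta+\beta/D)\right]. \tag{17}$$

Hence, to leading order, no dilute neutral array loses less than $4kb_*=3.15\,k\beta$. The loss of the single grid in Section II is only about 20% above this value.

### B. A crystal that reaches the limit

Equality in Eq. (16) requires $s_j/p_{jx}=\sqrt{A_1/\eta}$ at every wire. This can be arranged by placing sparse grids close to successive nodes of the standing wave. The same principle underlies the Borrmann effect for atoms [16] and absorbing x-ray multilayers [17].

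By Eq. (10), the waves on the two sides of one grid, extrapolated to its plane, satisfy

$$\psi_++\psi_-=-a_e(\psi_+'-\psi_-'),\qquad \psi_+-\psi_-=-a_o(\psi_+'+\psi_-'). \tag{18}$$

We stack $N$ grids with spacing $\pi/k+2\Delta$, and let $kD\to0$ and then $\beta/D\to0$. Propagation over $\pi/k$ only changes the sign of $\psi$. The extra distance replaces $a_{e,o}$ by $\tilde a_{e,o}=a_{e,o}-\Delta$.

For a Bloch wave with $\psi_\pm=-a_B\psi_\pm'$ and $\psi_-'=\mu\psi_+'$, Eq. (18) gives

$$a_B^2=\tilde a_e\tilde a_o,\qquad\frac{1-\mu}{1+\mu}=\frac{a_B}{\tilde a_e}.$$

Since $\mathrm{Im}\,a_o\simeq-\pi A_1/D$, we can choose a real $\Delta$ such that $\tilde a_o\simeq-\pi A_1\Lambda/(\eta D)$. This shift is negligible in $\tilde a_e$. It follows that

$$a_B\simeq-\sqrt{A_1/\eta}\;\Lambda,\qquad-\mathrm{Im}\,a_B\simeq b_*,\qquad 1-\mu\simeq4.7\,\beta/D. \tag{19}$$

Terminating the crystal admixes the growing Bloch wave, which changes $a_B$ by a relative amount $O(\mu^{2N})$. For $N\simeq(D/\beta)\ln(D/\beta)$, this change and $\delta$ both tend to zero. Thus $(1-R)/(4kb_*)\to1$, and the constant in Eq. (17) is sharp. Unlike the single grid, the crystal works only near its design velocity.

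## IV. Quantum Reflection from Charged Gratings

### A. Total reflection from line charges

The limit (17) arises because a neutral wire exerts its force in the same region where it captures atoms. A wire with charge $\lambda_q$ per unit length also acts at long range. It adds $g/\rho^2$ to $U$, where $g=m\alpha_0(\lambda_q/2\pi\epsilon_0\hbar)^2$ [18].

Periodic layers can reflect totally by coupling the incident wave to a guided mode, as is known for light and for lossless atomic arrays [19]. Here the wires absorb, so we need such a resonance with a node on every wire. We now prove that one exists.

We put charges $(-1)^j\lambda_q$ on wires at $x=0$, $y=\pm y_0+jD$. The signs run $+,+,-,-$, and the squared field has period $D$. We use the variables $(X,Y,Y_0)=(2\pi/D)(x,y,y_0)$, measure $\rho$ in the same units, and set

$$\kappa=\frac{kD}{2\pi}=\sqrt{1-\gamma^2}.$$

For $0<\gamma<1$ there is no diffraction. Summing the fields with $\sum_j(-1)^j/(w-2\pi j)=1/[2\sin(w/2)]$ gives, for ideal line charges,

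$$(\nabla^2+\kappa^2+gP)\psi=0,\qquad P=\frac{(1+\cos Y_0)(\cosh X-\cos Y)}{|\cos(Y+iX)-\cos Y_0|^2}. \tag{20}$$

The function $P$ is non-negative. It equals $\rho^{-2}+O(\rho^{-1})$ near each wire and decays as $e^{-|X|}$.

For a real, $2\pi$-periodic function $\phi$ that is even in $Y$, let $\phi_w=\phi(0,\pm Y_0)$ and define

$$K\phi=\mathcal G\,[P(\phi-\phi_w)].$$

The operator $\mathcal G$ convolves the coefficient of $\cos nY$ with

$$G_0=-\Theta(X)\frac{\sin\kappa X}{\kappa},\qquad G_1=\frac{e^{-\gamma|X|}-1}{2\gamma},\qquad G_{n\ge2}=\frac{e^{-\sqrt{n^2-\kappa^2}\,|X|}}{2\sqrt{n^2-\kappa^2}},$$

where $\Theta$ is the step function. The choice of $G_0$ excludes a transmitted wave. The subtraction in $G_1$ keeps it finite as $\gamma\to0$.

We use the norm given by the supremum of $e^{-|X|/2}$ times the local Hölder-$\tfrac12$ norm. For $\phi$ of unit norm, the source $P(\phi-\phi_w)$ is $O(\rho^{-3/2})$ near the wires and $O(e^{-|X|/2})$ elsewhere. The kernel of $\mathcal G$ has a logarithmic singularity and grows at most linearly. Consequently $K\phi$ grows at most linearly, and its gradient is $O(1+\rho^{-1/2})$, so it is again Hölder-$\tfrac12$. Thus $K$ is bounded, uniformly for $0\le\gamma\le\tfrac12$ and $Y_0$ near $\pi/2$.

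For small $g$, the equation

$$\psi=\cos Y+gK\psi \tag{21}$$

therefore has a unique solution, $\psi=\cos Y+O(g)$. Its Neumann series converges uniformly, and the singularities in each term are uniformly integrable. The values of $\psi$, and the integral below, are thus continuous in $(\gamma,Y_0)$.

Let $W_n(X)$ be the coefficient of $\cos nY$ in $P(\psi-\psi_w)$. Applying $\nabla^2+\kappa^2$ to Eq. (21) shows that $\psi$ solves Eq. (20) if

$$\gamma=\frac g2\int W_1\,dX,\qquad Y_0=\arccos\left[-g(K\psi)_w\right]. \tag{22}$$

The second condition states that $\psi_w=0$.

At $g=0$ and $Y_0=\pi/2$, the denominator of $P$ is $\sinh^2X+\cos^2Y$. Its reciprocal has $Y$-average $1/(|\sinh X|\cosh X)$, which gives

$$W_1=2e^{-|X|},\qquad W_0=-(1-|\tanh X|). \tag{23}$$

In particular, $\int W_1\,dX=4$ is positive. For small $g$, the right-hand sides of Eq. (22) therefore map a rectangle $0\le\gamma\le\tfrac12$, $|Y_0-\pi/2|\le c_0$ continuously into itself, with $c_0$ a small constant. Brouwer's theorem supplies a solution, for which

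$$\gamma=2g+O(g^2),\qquad Y_0=\frac\pi2+O(g). \tag{24}$$

The wires are thus about half a de Broglie wavelength apart.

This solution vanishes on every wire and decays as $X\to-\infty$. As $X\to+\infty$, it becomes a standing wave of amplitude $2gI+O(g^2)$, where

$$I=\int_0^\infty(1-\tanh X)\cos X\,dX=\ln2-\sum_{n\ge1}\frac{(-1)^{n-1}}{n(4n^2+1)}=0.516.$$

Since $I\ne0$, there is an incident wave, and it is neither transmitted nor absorbed. Hence, for every sufficiently small $g>0$, there is a grating with **$R=1$ exactly**.

### B. Loss at the wires

We now restore the absorbing van der Waals cores, keeping $g$ fixed and letting $k\beta\to0$. Near a line charge, the $s$-waves behave as $\rho^{\pm i\sqrt g}$ and do not vanish. They are therefore absent from our solution. Its leading term is a $p$-wave proportional to $\rho^\nu$, with

$$\nu=\sqrt{1-g}.$$

The amplitude of this wave has modulus $1+O(g)$, because $\psi=\cos Y+O(g)$ and $\cos Y$ has unit slope at its nodes.

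With the core present, the ingoing $p$-wave is the Hankel function of Section II A with order $2\nu/3$. Equations (5) and (6) therefore hold with $n$ replaced by $\nu$. The core emits a dipole wave of amplitude $O(\sigma)$, where $\sigma=(k\beta)^{2\nu}$, and absorbs the flux $2\pi(A_1/\beta^2)\,\sigma\,[1+O(g)]$.

The dipole wave changes the outer solution by $O(\sigma)$, provided that the outer problem has no $Y$-even solution without an incident wave. In any such solution, flux conservation would forbid outgoing waves and $s$-waves, since the cores absorb a fixed fraction of the latter. It would therefore vanish on the wires and satisfy $\phi=C\cos Y+gK\phi$ for some constant $C$. This gives $\phi=C\psi$. But $\psi$ contains an incident wave, so $C=0$.

Transmission and $s$-wave absorption are consequently $O(\sigma^2)$. The long-range part of $u$ is a smaller perturbation, of order $(k\beta)^3$. We divide the $p$-wave flux into the two wires by the incident flux per period, $2\pi g^2I^2[1+O(g)]$, and obtain

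$$1-R\simeq\frac{2A_1}{\beta^2I^2}\,\frac{(k\beta)^{2\nu}}{g^2}\,[1+O(g)]=\frac{4.5}{g^2}\,(k\beta)^{2\sqrt{1-g}}\,[1+O(g)]. \tag{25}$$

The exponent can be brought arbitrarily close to two. This is consistent with Eq. (1), which concerns a fixed mirror, because the period of the grating is matched to the velocity.

For illustration, take uniformly charged wires with $\beta=15$ nm and $g=0.1$. The leading term of Eq. (25) is $2\times10^{-3}$ at 1 mm s⁻¹ and $3\times10^{-5}$ at 0.1 mm s⁻¹. The corresponding neutral limits are $5\times10^{-3}$ and $5\times10^{-4}$.

These figures are idealized. The resonance is narrow in velocity and angle. In addition, $g=0.1$ corresponds to only two elementary charges per micrometre, so a uniform charge would in practice require conducting wires, whose CP cores are larger.

## V. Conclusions

We have shown that a sparse nanotube grid outperforms thin dielectric films as a passive, broadband mirror. For ⁷Li at 1 mm s⁻¹, it lowers the predicted loss to 0.6%, compared with 2–5% for a 5 nm silica film in the same material model. For dilute neutral arrays, momentum conservation imposes the sharp limit $1-R\simeq3.15\,k\beta$. Static charge circumvents this limit: a purely attractive grating of line charges reflects totally, and absorbing cores add a loss that is almost quadratic in the design velocity.

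Our calculations assume rigid, regularly spaced wires and non-interacting atoms. We have not included supports, thermal vibration or stray charge, and these must be assessed for any particular device. It would also be useful to know whether a more strongly coupled charged grating can keep the scaling of Eq. (25) over a wide range of velocities.
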